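\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[The fractional Kelvin--Voigt model with growing cracks]
{A short existence proof for the fractional Kelvin--Voigt model on domains with growing cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caponi and Sapio proved that the fractional Kelvin--Voigt system has a solution on a domain with a prescribed growing crack. Their proof uses two nested approximations: a regularization of the memory kernel and a discretization in time. We give a short proof that uses neither approximate problem. After a small inertial term is added, the equation, with its singular kernel and its moving crack unchanged, is solved by the contraction principle. One energy estimate and one weak limit finish the proof. The argument works for every integrable kernel of positive type, and it also yields the energy-dissipation inequality of Caponi and Sapio.
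\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $T>0$ and let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. Let $\partial_D\Omega\subset\partial\Omega$ be a Borel set, possibly empty, with complement $\partial_N\Omega$. The cracks $\Gamma_t$ satisfy:
\begin{itemize}
\item[(H1)] $\Gamma\subset\overline\Omega$ is closed, $\mathcal L^d(\Gamma)=0$, and $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$.
\item[(H2)] Each point of $\Gamma$ has an open neighborhood $O$ such that $(O\cap\Omega)\setminus\Gamma$ is the union of two disjoint open sets $O^\pm$ with Lipschitz boundary.
\item[(H3)] $(\Gamma_t)_{t\in[0,T]}$ are closed subsets of $\Gamma$, and $\Gamma_s\subset\Gamma_t$ for $s\le t$.
\end{itemize}
Write $ev=\frac12(\nabla v+\nabla v^T)$ and
\[
H=L^2(\Omega;\R^d),\quad U_t=H^1(\Omega\setminus\Gamma_t;\R^d),\quad U=U_T,\quad
V_t=\{v\in U_t: v=0\text{ on }\partial_D\Omega\}.
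\]
Let $B$ be the space of $L^\infty$ fields on $\Omega$ of symmetric linear maps $\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$. Inequalities in $B$ are inequalities of quadratic forms, a.e.\ in $\Omega$. The coefficients and data satisfy:
\begin{itemize}
\item[(H4)] $\mathbb C\in B$ and $\mathbb C\ge\gamma\,\mathrm{Id}$ for some $\gamma>0$.
\item[(H5)] $\mathbb F\in C^2((0,T+\delta_0);B)\cap L^1(0,T+\delta_0;B)$ for some $\delta_0>0$, and $\mathbb F\ge0$, $\dot{\mathbb F}\le0$, $\ddot{\mathbb F}\ge0$.
\item[(H6)] $f\in L^2(0,T;H)$, $N\in W^{1,1}(0,T;L^2(\partial_N\Omega;\R^d))$, $z\in W^{2,1}(0,T;U_0)$, $u^0\in z(0)+V_0$, and $u^1\in H$.
\end{itemize}
Formally, the problem is
\[
\ddot u-\operatorname{div}\sigma=f\quad\text{in }\Omega\setminus\Gamma_t,\qquad
\sigma(t)=\mathbb Ceu(t)+\frac{d}{dt}\int_0^t\mathbb F(t-r)\big(eu(r)-eu^0\big)\,dr,
\]
with $u=z$ on $\partial_D\Omega$, $\sigma\nu=N$ on $\partial_N\Omega$, $\sigma\nu=0$ on $\Gamma_t$, and initial data $u^0,u^1$. The fractional Kelvin--Voigt model, with Caputo derivative of order $\alpha\in(0,1)$, is the case $\mathbb F(t)=t^{-\alpha}\mathbb B$ with $0\le\mathbb B\in B$.

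Define $A,K(t)\in\mathcal L(U,U')$ and the convolution by
\[
\pair{Au}{v}=\int_\Omega\mathbb Ceu\cdot ev,\qquad
\pair{K(t)u}{v}=\int_\Omega\mathbb F(t)eu\cdot ev,\qquad
(K*y)(t)=\int_0^tK(t-r)y(r)\,dr.
\]
We regard $f(t)$ and $N(t)$ as elements of $U'$, by integration over $\Omega$ and $\partial_N\Omega$ respectively. The symbol $C_w$ denotes weakly continuous functions.

\begin{definition}
A \emph{generalized solution} is a function $u\in C_w([0,T];U)$ with $\dot u\in C_w([0,T];H)$ such that $u(0)=u^0$, $\dot u(0)=u^1$, $u(t)-z(t)\in V_t$ for every $t\in[0,T]$, and
\begin{equation}\label{weak}
\int_0^T\Big(-(\dot u,\dot\varphi)_H+\pair{Au}{\varphi}-\pair{K*(u-u^0)}{\dot\varphi}\Big)dt
=\int_0^T\pair{f+N}{\varphi}\,dt
\end{equation}
for every $\varphi\in C^1_c((0,T);U)$ with $\varphi(t)\in V_t$ for all $t$.
\end{definition}

Since $z(t)\in U_0$, such a function satisfies $u(t)\in U_t$ for every $t$. So this is exactly \cite[Definition 2.2]{CS}. (We use the numbering of the arXiv version.) The main result of that paper is the following.

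\begin{theorem}[{Caponi--Sapio \cite[Theorem 2.4]{CS}}]\label{main}
Under {\rm(H1)--(H6)} there exists a generalized solution.
\end{theorem}

\subsection{Previous work}
Dal Maso and Larsen \cite{DL} solved the wave equation on domains with growing cracks by time discretization. Other treatments of wave equations without memory on growing domains include the abstract theory of Dal Maso and Toader \cite{DT}, the minimization method of Dal Maso and De Luca \cite{DD}, and the time-slicing and Galerkin--penalty proofs of Bonafini, Le and Molinarolo \cite{BLM}. Sapio \cite{Sa} extended the scheme of \cite{DL} to exponential memory kernels. The later papers \cite{CD,CCS} on viscoelastic bodies with cracks also rely on time discretization for existence. On a fixed domain, singular kernels have been treated by regularizing the kernel \cite{CVV}, and by Galerkin's method for kernels of positive type \cite{Sae}.

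The only proof of Theorem~\ref{main} that we know is the one in \cite{CS}. It replaces $\mathbb F$ by a smooth translate and discretizes in time. It derives a discrete energy identity involving first and second differences of the kernel, and proves compactness for six families of interpolants. It then passes to the limit both in the discrete equation and in the discrete energy inequality. The limiting inequality gives a bound independent of the translation, which is removed by a second compactness argument.

\subsection{What is new}
We prove Theorem~\ref{main} with a single approximation. After making the boundary data homogeneous, we add the term $\eps A\ddot u$ to the equation. The kinetic energy then defines a norm equivalent to that of $U$. Hence the Riesz theorem in $V_t$ expresses the acceleration as a \emph{bounded} operator applied to the force, and the contraction principle solves the equation. The acceleration lies in $V_t$ and these spaces increase, so the velocity lies in $V_t$ too. It is therefore an admissible test function, and the formal energy estimate is rigorous.

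The approximate problem has the same kernel, the same spaces $V_t$, and the same test functions as the original one. Thus there are no discrete identities, no interpolants, no Galerkin bases, no approximation of test functions, and no second limit of solutions. Existence does not require passing to the limit in an energy inequality. No existence theorem for evolution equations is quoted: besides elementary functional analysis, we use only Korn's inequality and the trace theorem on Lipschitz domains.

The proof also gives more. Theorem~\ref{abstract} below only requires the kernel to be integrable and of positive type, with no smoothness, monotonicity or convexity, and it allows $f\in L^1(0,T;H)$.

Several ingredients are known. On a fixed space, adding $\eps A\ddot u$ is a classical regularization, related to the Yosida approximation of $A$; see for instance \cite{BC}. Our point is that it also disposes of the moving constraint. Positivity of nonnegative, nonincreasing, convex kernels is classical \cite{NS}. We prove it with the Graffi--Volterra free energy (cf.\ \cite{Da}), which also appears in \cite{CS}. The idea of obtaining weak continuity of $\dot u$ from that of $\dot u+K*(u-u^0)$ is taken from \cite{CS}.

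Sections~\ref{sec:abstract} and~\ref{sec:kernel} contain the whole proof of Theorem~\ref{main}. Section~\ref{sec:more} recovers the other conclusions of \cite{CS} about this problem.

\section{Existence for kernels of positive type}\label{sec:abstract}

For $S\in\mathcal L(U,U')$ write $S[v]=\pair{Sv}{v}$. In this section we assume only the following.
\begin{itemize}
\item[(A1)] $U\subset H$ are separable real Hilbert spaces, and $H$ has scalar product $(\cdot,\cdot)$ and norm $|\cdot|$. The operator $A\in\mathcal L(U,U')$ is symmetric and nonnegative, and the norm of $U$ is given by $\|v\|^2=|v|^2+A[v]$.
\item[(A2)] $(V_t)_{t\in[0,T]}$ are closed subspaces of $U$, with $V_s\subset V_t$ for $s\le t$, and $V_0$ is dense in $H$. As usual, we regard $H$ as a subspace of $U'$.
\item[(A3)] $K\in L^1(0,T;\mathcal L(U,U'))$ is of \emph{positive type}:
\[
\int_0^t\pair{K*q}{q}\,ds\ge0\qquad\text{for all }q\in C([0,T];U)\text{ and }t\in[0,T].
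\]
\end{itemize}
The definition of generalized solution makes sense in this setting.

\begin{theorem}\label{abstract}
Assume {\rm(A1)--(A3)}. Let $f\in L^1(0,T;H)$, $N\in W^{1,1}(0,T;U')$, $z\in W^{2,1}(0,T;U)$, $u^0\in z(0)+V_0$, and $u^1\in H$. Then there exists a generalized solution.
\end{theorem}

We use three standard properties of convolution with an $L^1$ kernel. First, $\|K*y\|_{L^p}\le\|K\|_{L^1}\|y\|_{L^p}$. Second, if $y\in L^\infty(0,T;U)$, then $K*y$ is continuous and vanishes at $0$. Third, by Fubini's theorem,
\begin{equation}\label{conv}
y\in W^{1,1}(0,T;U)\quad\Longrightarrow\quad K*y\in W^{1,1}(0,T;U'),\qquad \tfrac{d}{dt}(K*y)=K(\cdot)y(0)+K*\dot y.
\end{equation}

\begin{proof}
We look for $u$ in the form $u=w+\zeta$, where $\zeta=z+u^0-z(0)$. Put
\[
w^1=u^1-\dot z(0),\qquad h=f-\ddot z,\qquad g=N-A\zeta-K*\dot z,\qquad \ell=h+g.
\]
Then $h\in L^1(0,T;H)$. By \eqref{conv}, $g\in W^{1,1}(0,T;U')$ and $\frac d{dt}\big(K*(\zeta-u^0)\big)=K*\dot z$. So it suffices to find $w\in C_w([0,T];U)$ with $\dot w\in C_w([0,T];H)$, $w(0)=0$, $\dot w(0)=w^1$, $w(t)\in V_t$ for all $t$, and
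\begin{equation}\label{weakw}
\int_0^T\Big((\dot w,\dot\varphi)+\pair{K*w}{\dot\varphi}+\pair{\ell-Aw}{\varphi}\Big)dt=0
\end{equation}
for all $\varphi$ as in \eqref{weak}.

\medskip
\noindent\emph{Step 1: the problem with added inertia.}
For $\eps\in(0,1)$ let
\[
(u,v)_\eps=(u,v)+\eps\pair{Au}{v}.
\]
This is a scalar product on $U$, and its norm satisfies $\eps\|v\|^2\le|v|_\eps^2\le\|v\|^2$. By the Riesz theorem, for each $\xi\in U'$ there is a unique $R_t\xi\in V_t$ such that
\[
(R_t\xi,v)_\eps=\pair{\xi}{v}\qquad\text{for all }v\in V_t.
\]
The map $R_t\colon U'\to U$ is linear, of norm at most $1/\eps$.

It is also measurable in $t$. Indeed, for $s\le t$ the vector $R_t\xi-R_s\xi$ is $(\cdot,\cdot)_\eps$-orthogonal to $V_s$, so
\[
|R_t\xi-R_s\xi|_\eps^2=|R_t\xi|_\eps^2-|R_s\xi|_\eps^2 .
\]
Hence $t\mapsto R_t\xi$ is continuous except at the countably many jumps of the monotone function $t\mapsto|R_t\xi|_\eps^2$. Approximation by simple functions shows that $t\mapsto R_t\xi(t)$ belongs to $L^1(0,T;U)$ whenever $\xi\in L^1(0,T;U')$.

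Regard $A$ as a constant kernel, and define a map $\Phi$ of $C([0,T];U)$ into itself by
\[
(\Phi q)(t)=R_0w^1+\int_0^tR_s\Big(\ell(s)-\big((A+K)*q\big)(s)\Big)ds .
\]
In the complete norm $\|q\|_\lambda=\max_t e^{-\lambda t}\|q(t)\|$, with $\lambda>0$, we have
\[
\|\Phi q-\Phi\tilde q\|_\lambda
\le\frac{\|A+K\|_{L^1}}{\eps}\,\|q-\tilde q\|_\lambda\,\max_t\int_0^te^{-\lambda(t-s)}ds
\le\frac{\|A+K\|_{L^1}}{\eps\lambda}\,\|q-\tilde q\|_\lambda .
\]
For large $\lambda$ the map $\Phi$ is a contraction. Let $q$ be its fixed point and put $w_\eps(t)=\int_0^tq\,ds$. Then $w_\eps\in W^{2,1}(0,T;U)$, $w_\eps(0)=0$, $\dot w_\eps(0)=R_0w^1$, and $A*q=Aw_\eps$. For $s\le t$ the range of $R_s$ lies in the closed subspace $V_t$. Therefore
\begin{equation}\label{inV}
\dot w_\eps(t)\in V_t\quad\text{and}\quad w_\eps(t)\in V_t\qquad\text{for every }t\in[0,T].
\end{equation}
Differentiating $q=\Phi q$ shows that, for every $t$ outside one null set,
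\begin{equation}\label{approx}
(\ddot w_\eps(t),v)_\eps+\pair{Aw_\eps(t)+(K*\dot w_\eps)(t)}{v}=\pair{\ell(t)}{v}\qquad\text{for all }v\in V_t .
\end{equation}
Finally, $|R_0w^1|_\eps^2=(w^1,R_0w^1)\le|w^1|\,|R_0w^1|_\eps$, so
\begin{equation}\label{init}
|\dot w_\eps(0)|_\eps\le|w^1|.
\end{equation}

\medskip
\noindent\emph{Step 2: the energy estimate.}
By \eqref{inV} we may take $v=\dot w_\eps(t)$ in \eqref{approx}. Integrate in time, use (A3) and \eqref{init}, and integrate the term containing $g$ by parts:
\[
\tfrac12|\dot w_\eps(t)|_\eps^2+\tfrac12A[w_\eps(t)]
\le\tfrac12|w^1|^2+\int_0^t(h,\dot w_\eps)\,ds+\pair{g(t)}{w_\eps(t)}-\int_0^t\pair{\dot g}{w_\eps}\,ds .
\]
Let $m=\max_t\big(|\dot w_\eps(t)|_\eps^2+A[w_\eps(t)]\big)^{1/2}$. Then $|w_\eps(t)|\le Tm$, so $\|w_\eps(t)\|\le(1+T)m$. It follows that $m^2\le|w^1|^2+2cm$, where
\[
c=\|h\|_{L^1(0,T;H)}+(1+T)\big(\|g\|_{L^\infty(0,T;U')}+\|\dot g\|_{L^1(0,T;U')}\big).
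\]
Thus $m\le|w^1|+2c$, and there is a constant $C$ independent of $\eps$ and $t$ such that
\begin{equation}\label{bound}
\|w_\eps(t)\|\le C,\qquad|\dot w_\eps(t)|\le C,\qquad
\big|\eps\pair{A\dot w_\eps(t)}{v}\big|\le C\sqrt\eps\,\|v\|\quad\text{for }v\in U.
\end{equation}
The last bound follows from $\eps A[\dot w_\eps(t)]\le m^2$ and the Cauchy--Schwarz inequality for $A$.

\medskip
\noindent\emph{Step 3: the limit.}
By \eqref{bound}, along a sequence $\eps\to0$ we have $w_\eps\weak w$ in $H^1(0,T;H)$. In particular $w_\eps(t)\weak w(t)$ in $H$ for every $t$. A bounded sequence in $U$ that converges weakly in $H$ converges weakly in $U$, to the same limit. Hence
\begin{equation}\label{ptw}
w_\eps(t)\weak w(t)\quad\text{in $U$, for every }t\in[0,T].
\end{equation}
So $w(0)=0$, $w(t)\in V_t$, and $\|w(t)\|\le C$. Since $w\in C([0,T];H)$, the same observation gives $w\in C_w([0,T];U)$. The functions $K*w_\eps$ are uniformly bounded in $U'$, and $(K*w_\eps)(t)\weak(K*w)(t)$ for every $t$, by \eqref{ptw} and dominated convergence.

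Let $\varphi\in C^1([0,T];U)$ satisfy $\varphi(s)\in V_s$ for all $s$. Test \eqref{approx} with $\varphi$ and integrate by parts on $(0,t)$. Since $K*\dot w_\eps=\frac d{dt}(K*w_\eps)$ by \eqref{conv}, we get
\begin{multline}\label{parts}
(\dot w_\eps(t),\varphi(t))_\eps+\pair{(K*w_\eps)(t)}{\varphi(t)}-(w^1,\varphi(0))\\
=\int_0^t\Big((\dot w_\eps,\dot\varphi)_\eps+\pair{K*w_\eps}{\dot\varphi}+\pair{\ell-Aw_\eps}{\varphi}\Big)ds .
\end{multline}
By \eqref{bound}, replacing $(\cdot,\cdot)_\eps$ with $(\cdot,\cdot)$ here causes an error $O(\sqrt\eps)$. Taking $t=T$ and $\varphi$ compactly supported in $(0,T)$, and letting $\eps\to0$, we obtain \eqref{weakw}.

Taking instead $\varphi\equiv v\in V_0$, we obtain for every $t\in[0,T]$
\[
\lim_{\eps\to0}(\dot w_\eps(t),v)=(w^1,v)-\pair{(K*w)(t)}{v}+\int_0^t\pair{\ell-Aw}{v}\,ds .
\]
The right side is continuous in $t$ and equals $(w^1,v)$ at $t=0$. Now $|\dot w_\eps(t)|\le C$ and $V_0$ is dense in $H$. So there is $p\in C_w([0,T];H)$ with $p(0)=w^1$ such that
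\begin{equation}\label{ptv}
\dot w_\eps(t)\weak p(t)\quad\text{in $H$, for every }t\in[0,T].
\end{equation}
By dominated convergence $\dot w_\eps\weak p$ in $L^2(0,T;H)$. Hence $\dot w=p$, and $w$ has all the required properties.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:kernel}

It remains to check that (H1)--(H6) imply the hypotheses of Theorem~\ref{abstract}.

\subsection*{The spaces and the data}
On a bounded open set $D$ with Lipschitz boundary, the trace map $H^1(D)\to L^2(\partial D)$ is bounded, and Korn's second inequality
\[
\|\nabla v\|_{L^2(D)}\le C_D\big(\|v\|_{L^2(D)}+\|ev\|_{L^2(D)}\big)
\]
holds for $v\in H^1(D;\R^d)$; see \cite[Chapter I, Theorem 2.4]{OSY}. Cover $\Gamma$ by finitely many neighborhoods $O_i$ as in (H2). Choose a smooth function $\chi$ that vanishes near $\Gamma$ and equals $1$ near $\overline\Omega\setminus\bigcup_iO_i$. For $v\in U$, apply the two results to $v$ on each $O_i^\pm$ and to $\chi v$ on $\Omega$. By (H1) and (H4), the trace map $U\to L^2(\partial\Omega;\R^d)$ is bounded, and $(|v|^2+A[v])^{1/2}$ is an equivalent norm on $U$.

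This gives (A1) and $N\in W^{1,1}(0,T;U')$. The spaces $V_t$ are closed in $U$, increase by (H3), and contain $C_c^\infty(\Omega;\R^d)$. This gives (A2).

\subsection*{The kernel}
By (H5), $K$ is $C^2$ and integrable on $(0,T+\delta_0)$, and $K$, $-\dot K$, $\ddot K$ are symmetric and nonnegative. For $y\in C_w([0,T];U)$ and $t\in(0,T]$, define the stored and the dissipated memory energy by
\begin{align*}
\mathcal M_K(y;t)&=\frac12K(t)[y(t)-y(0)]-\frac12\int_0^t\dot K(t-r)[y(t)-y(r)]\,dr,\\
\mathcal D_K(y;t)&=-\frac12\int_0^t\dot K(s)[y(s)-y(0)]\,ds+\frac12\int_0^t\!\!\int_0^s\ddot K(s-r)[y(s)-y(r)]\,dr\,ds .
\end{align*}
Each of the four terms, taken with its sign, lies in $[0,\infty]$.

\begin{lemma}\label{positive}
For $y\in C^1([0,T];U)$ and $t\in(0,T]$,
\[
\int_0^t\pair{K*\dot y}{\dot y}\,ds\ \ge\ \mathcal M_K(y;t)+\mathcal D_K(y;t)\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
Let $0<\delta<\delta_0$ and $G=K(\cdot+\delta)$, which is $C^2$ on $[0,T]$. Writing $\dot y(r)=\partial_r\big(y(r)-y(t)\big)$ and integrating by parts gives
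\[
(G*\dot y)(t)=G(t)\big(y(t)-y(0)\big)-\int_0^t\dot G(t-r)\big(y(t)-y(r)\big)\,dr .
\]
Now differentiate $\mathcal M_G(y;t)$ in $t$. By this formula, the terms in which the derivative falls on $y(t)$ add up to $\pair{(G*\dot y)(t)}{\dot y(t)}$. The terms in which it falls on the kernel add up to $-\frac d{dt}\mathcal D_G(y;t)$. The upper limit of integration contributes nothing. Since $\mathcal M_G$ and $\mathcal D_G$ vanish at $t=0$,
\[
\int_0^t\pair{G*\dot y}{\dot y}\,ds=\mathcal M_G(y;t)+\mathcal D_G(y;t).
\]
Let $\delta\to0$. On the left, use $G\to K$ in $L^1(0,T;\mathcal L(U,U'))$. On the right, use Fatou's lemma.
\end{proof}

Taking $y(t)=\int_0^tq\,ds$ in Lemma~\ref{positive} gives (A3). So Theorem~\ref{abstract} applies, and Theorem~\ref{main} is proved.\qed

\begin{remark}
Condition (A3) is strictly weaker than (H5). If $K$ is of positive type, then so is $\cos(\omega t)K(t)$: apply (A3) to $\cos(\omega t)q(t)$ and to $\sin(\omega t)q(t)$, and add. Thus Theorem~\ref{abstract} also covers sign-changing kernels such as $\mathbb F(t)=t^{-\alpha}\cos(\omega t)\,\mathbb B$.
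\end{remark}

\section{The energy-dissipation inequality and uniqueness}\label{sec:more}

This section is not needed for Theorem~\ref{main}. It shows that the shorter construction also gives the conclusions of \cite[Theorem 4.2, Corollary 4.4, Theorem 5.3]{CS}. As in \cite{CS}, the total work is
\begin{align*}
\mathcal W(u;t)={}&\int_0^t\Big((f,\dot u-\dot z)-\pair{\dot N}{u-z}-(\dot u,\ddot z)+\pair{Au}{\dot z}-\pair{K*(u-u^0)}{\ddot z}\Big)ds\\
&+\pair{N(t)}{u(t)-z(t)}-\pair{N(0)}{u^0-z(0)}\\
&+(\dot u(t),\dot z(t))-(u^1,\dot z(0))+\pair{(K*(u-u^0))(t)}{\dot z(t)} .
\end{align*}

\begin{proposition}
Assume {\rm(H1)--(H6)}, and let $u$ be the solution constructed above.
\begin{itemize}
\item[(a)] For every $t\in(0,T]$,
\begin{equation}\label{edi}
\tfrac12|\dot u(t)|^2+\tfrac12A[u(t)]+\mathcal M_K(u;t)+\mathcal D_K(u;t)
\le\tfrac12|u^1|^2+\tfrac12A[u^0]+\mathcal W(u;t).
\end{equation}
\item[(b)] As $t\to0^+$, $u(t)\to u^0$ strongly in $U$ and $\dot u(t)\to u^1$ strongly in $H$.
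\item[(c)] If $\Gamma_T=\Gamma_0$, then $u$ is the only generalized solution.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $u_\eps=w_\eps+\zeta\in C^1([0,T];U)$. Then $u_\eps(0)=u^0$, and \eqref{approx} reads
\[
(\ddot w_\eps,v)_\eps+\pair{Au_\eps+K*\dot u_\eps}{v}=\pair{f-\ddot z+N}{v}.
\]
Take $v=\dot w_\eps=\dot u_\eps-\dot z$, integrate, and use \eqref{init}:
\begin{multline*}
\tfrac12|\dot u_\eps(t)-\dot z(t)|^2+\tfrac12A[u_\eps(t)]+\int_0^t\pair{K*\dot u_\eps}{\dot u_\eps}\,ds\\
\le\tfrac12|u^1-\dot z(0)|^2+\tfrac12A[u^0]
+\int_0^t\Big(\pair{f-\ddot z+N}{\dot u_\eps-\dot z}+\pair{Au_\eps+K*\dot u_\eps}{\dot z}\Big)ds .
\end{multline*}
Expand the two squares and cancel $\frac12|\dot z(t)|^2=\frac12|\dot z(0)|^2+\int_0^t(\ddot z,\dot z)\,ds$. On the right, integrate by parts the terms containing $N$ and $K*\dot u_\eps=\frac d{dt}\big(K*(u_\eps-u^0)\big)$. On the left, apply Lemma~\ref{positive}. The result is exactly \eqref{edi} with $u_\eps$ in place of $u$, and with the same $u^0,u^1$.

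By \eqref{bound}, \eqref{ptw} and \eqref{ptv}, we have $u_\eps(s)\weak u(s)$ in $U$ and $\dot u_\eps(s)\weak\dot u(s)$ in $H$ for every $s$, with uniform bounds. So $\mathcal W(u_\eps;t)\to\mathcal W(u;t)$ by dominated convergence. The left side consists of bounded nonnegative quadratic forms and integrals of such forms. Weak lower semicontinuity and Fatou's lemma give \eqref{edi}.

(b) As $t\to0^+$ we have $\mathcal W(u;t)\to0$ and $|u(t)|\to|u^0|$. Hence \eqref{edi} gives
\[
\limsup_{t\to0^+}\big(\|u(t)\|^2+|\dot u(t)|^2\big)\le\|u^0\|^2+|u^1|^2 .
\]
Since $(u(t),\dot u(t))\weak(u^0,u^1)$ in the Hilbert space $U\times H$, the convergence is strong.

(c) We follow the argument of \cite{CS}. Let $y$ be the difference of two generalized solutions. Then $y(t)\in V_0$ for all $t$, and $y(0)=\dot y(0)=0$. Test \eqref{weak} with $\psi(t)v$, where $\psi\in C_c^1(0,T)$ and $v\in V_0$. This shows that the continuous function
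\[
t\mapsto(\dot y(t),v)+\pair{((A+K)*y)(t)}{v}
\]
is constant, hence zero. Choosing $v=y(t)$ and integrating, we find
\[
\tfrac12|y(t)|^2+\tfrac12A\Big[\int_0^ty\,ds\Big]+\int_0^t\pair{K*y}{y}\,ds=0 .
\]
By density, (A3) holds for all $q\in L^2(0,T;U)$. So all three terms are nonnegative, and $y=0$.
\end{proof}

\end{document}
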